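\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ESp}{ESp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\newcommand{\KSp}{\mathrm K_2\mathrm{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
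\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The obstruction to injective stability]{The obstruction to injective stability for the relative symplectic $\mathrm K_1$ group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an affine algebra of dimension $d$, possibly singular, over a perfect field of cohomological dimension $c$ in which $2(d+c+1)!$ is invertible, and let $I$ be any ideal. For $n\ge2$ the kernel of $\Sp_{2n}(A,I)/\ESp_{2n}(A,I)\to \mathrm K_1\Sp(A,I)$ vanishes if $d+c\le 2n+2$. We compute this kernel when $d+c=2n+3$, and also when $d+c=2n+4$ if $n\ge3$ and $A$ is nonsingular. For nonsingular $A$ and $I=A$, the answer in the first case is the cokernel of a Chern class $\KSp(A)\to\CH^{2n+2}(A,2)/2(2n+1)!$. This yields injective stability, for all ideals, on classes of algebras outside the general stable range. An example over $\mathbb C$ of dimension $2n+3$ has a kernel element of order at least $(2n+1)!$ and a nonabelian unstable $\mathrm K_1$ group. The main tool is a rigidity theorem for the space of unimodular rows.
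\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification 19B14, 13C10, 14F42, 19E15.}

\section{Introduction}

Let $A$ be an affine algebra of dimension $d$ over a field $k$, and let $I$ be an ideal of $A$. For $n\ge2$ put
\[
N_{2n}(A,I)=\frac{\Sp_{2n}(A,I)\cap\ESp(A,I)}{\ESp_{2n}(A,I)},\qquad N_{2n}(A)=N_{2n}(A,A).
\]
Injective stability in size $2n$ is the vanishing of this group.

The first stability bounds, due to Bass--Milnor--Serre and Vaserstein, depend only on $d$. Rao and van der Kallen \cite{RK} found that the linear bound drops for nonsingular algebras over fields of small cohomological dimension. Symplectic analogues were obtained in \cite{BR,BCR}. Building on Fasel--Rao--Swan \cite{FRS}, Gupta \cite{G} proved
\[
\Sp_{d-1}(A,I)\cap\ESp_{d+1}(A,I)=\ESp_{d-1}(A,I)
\]
for $A$ nonsingular, $k$ algebraically closed, $(d+1)!\in k^*$, $d\equiv1\pmod 4$ and $I$ principal. He also used Mohan Kumar's modules \cite{MK} to show that $N_{d-3}(A)$ can be nonzero. Syed \cite{Sy} removed the congruence from the absolute case of the underlying completion theorem. Banerjee and Chakraborty \cite{BC} treat nonsingular $A$ with $A/I$ nonsingular. They reach the bound $d-1$ for odd $d\ge7$ over algebraically closed fields with $d!\in k^*$, and the bound $d$ for even $d\ge6$ over infinite perfect $C_1$ fields of characteristic $\ne2$.

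All these results are vanishing theorems. In this article we compute $N_{2n}(A,I)$, for an arbitrary ideal, in sizes where it need not vanish. These include the size $d-3$ of Gupta's example. An arbitrary ideal forces one to work with singular rings, and our first result makes $\A^1$-homotopy theory available for them. A $k$-algebra is \emph{ind-smooth} if it is a filtered colimit of smooth ones.

\begin{theorem}\label{iR}
Let $k$ be perfect and $q\ge3$. Let $S\to S'$ be a surjection of ind-smooth $k$-algebras whose kernel lies in the Jacobson radical. Then $\Um_q(S[\Delta^\bullet])\to\Um_q(S'[\Delta^\bullet])$ is bijective on $\pi_r$ for $r\le q-3$, at every base point.
\end{theorem}

To state the main results, let $k$ be perfect, of characteristic $\neq 2$ and of finite cohomological dimension $c$. Put
\[
\delta=d+c,\qquad m=2n+2,\qquad M=2\,(2n+1)!,
\]
and assume $(\delta+1)!\in k^*$. Let $X_I$ be the complement of the zero set $Z(I)$ in $(\Spec A)_{\rm red}$. For a smooth open subset $V\subset X_I$, let $\Phi$ be the family of subsets of $V$ which are closed in $\Spec A$. We write
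\[
H^{i,j}_\Phi(V,\Lambda)=\varinjlim_{W\in\Phi}H^i_W(V,\Lambda(j))
\]
for motivic cohomology with supports in $\Phi$, and $\pi^{i,j}_\Phi(V)$ for stable motivic cohomotopy with the same supports.

\begin{theorem}\label{iA}
Let $A$ and $I$ be arbitrary.
\begin{enumerate}
\item If $\delta\le2n+2$, then $N_{2n}(A,I)=0$.
\item If $\delta=2n+3$ and $V$ is any dense smooth open subset of $X_I$, then there are a homomorphism $b$ and a pointed map $\varepsilon$,
\[
\KSp(A,I)\xrightarrow{\,b\,}H^{2m-2,m}_\Phi(V,\Z/M)\xrightarrow{\,\varepsilon\,}\frac{\Um_m(A\oplus I)}{\E_m(A\oplus I)},
\]
such that $\ker\varepsilon$ is a subgroup containing $\im b$, and $N_{2n}(A,I)\cong\ker\varepsilon/\im b$.
\end{enumerate}
\end{theorem}

Gupta's theorem is contained in the case $c=0$, $d=2n+1$ of (1). Under his hypothesis of nonsingularity the answer is simpler, and we can go one step further.

\begin{theorem}\label{iB}
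Suppose that $X_I$ is smooth, as it is for every $I$ if $A$ is nonsingular.
\begin{enumerate}
\item If $\delta=2n+3$, there is an exact sequence
\[
\KSp(A,I)\xrightarrow{\,b\,}H^{2m-2,m}_\Phi(X_I,\Z)/M\longrightarrow N_{2n}(A,I)\longrightarrow0.
\]
If $A$ is nonsingular, the middle term embeds in $\CH^m(A,2)/M$, with equality for $I=A$, and $b$ is the Chern class $c_m$.
\item If $\delta=2n+4$ and $n\ge3$, there is an exact sequence
\[
\KSp(A,I)\longrightarrow\pi^{2m-2,m}_\Phi(X_I)/\lambda\longrightarrow N_{2n}(A,I)\longrightarrow0,
\]
where $\lambda\in\GW(k)$ has rank $M$ and does not depend on $A$ or $I$.
\end{enumerate}
\end{theorem}

The cohomotopy group in (2) is described by motivic cohomology in \eqref{two}. Over an algebraically closed field, Theorem \ref{iB} treats the size $d-3$ for odd $d\ge7$ and the size $d-4$ for even $d\ge10$. It also gives new cases of stability.

\begin{corollary}\label{iC}
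Let $A$ be nonsingular and $\delta=2n+3$.
\begin{enumerate}
\item If $\CH^m(A,2)$ is $M$-divisible, then $N_{2n}(A,I)=0$ for every $I$. This is the case if $A=B[t]$.
\item If $k$ is finite, so that $2n=d-2$, then $N_{d-2}(A,I)$ is finite, of order bounded independently of $I$. It vanishes for every $I$ if $\Spec A$ is the complement of a smooth divisor in a smooth projective variety.
\end{enumerate}
\end{corollary}

In the last section we show that the exponent $M$ is optimal up to a factor $2$. We also show that over $\mathbb C$ the group $\Sp_{2n}(A)/\ESp_{2n}(A)$ first becomes nonabelian in dimension $2n+3$. We do not remove the hypothesis on the characteristic, which for $c=0$ is that of \cite{G}.

Several ideas are borrowed. Playing divisibility against a factorial completion is Suslin's method, in the form used in \cite{FRS,F2}. Theorem \ref{iB}(1) is modelled on the topological description of $[X,U(n)]$ by Hamanaka--Kono \cite{HK}, and the first unstable homotopy sheaf of $\Sp_{2n}$ was computed by Asok--Fasel \cite{AF}. Rigidity with finite coefficients is known from Gabber \cite{Ga} and, for smooth affine pairs, from Druzhinin \cite{Dr}. Henselian ind-smooth covers are used as in \cite[Appendix A]{EHKSY}.

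{\bf From now on $k$ is a perfect field with characteristic exponent $p$, and all rings are commutative $k$-algebras. Outside Section 3 we assume $p\ne2$.}

\section{Preliminaries}

We use the notation of \cite[\S2]{G} for rows and groups, and write $\rad R$ for the Jacobson radical. The group $\KSp(R)$ is the kernel of the map from the stable symplectic Steinberg group onto $\ESp(R)$. Fibres and fibre products of spaces are taken in the homotopy sense.

\begin{definition}[The excision algebra]
Let $D=A\oplus I\cong A\times_{A/I}A$, and let $\fd$ be the kernel of the first projection $D\to A$, which is split by the diagonal. We put $\KSp(A,I)=\ker(\KSp(D)\to\KSp(A))$.
\end{definition}

The algebra $D$ is affine of dimension $d$. The second projection identifies $\Sp_{2j}(D,\fd)$ with $\Sp_{2j}(A,I)$, and likewise for $\ESp_{2j}$. It also identifies $X_I$ with $X_{\fd}$, together with their families $\Phi$. The splitting gives $\ESp_{2j}(D)\cap\Sp_{2j}(D,\fd)=\ESp_{2j}(D,\fd)$; see \cite[\S2]{G}. Hence
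\begin{equation}\label{double}
N_{2n}(A,I)=\ker\bigl(N_{2n}(D)\to N_{2n}(A)\bigr).
\end{equation}

\begin{definition}[Hulls]
A \emph{hull} of $R$ is a surjection $S\to R$ with $S$ ind-smooth and kernel $J\subset\rad S$. It is \emph{henselian} if the pair $(S,J)$ is. For an ideal $\fa\subset R$, let $S_\fa$ be the localization of $S$ at the preimage of $1+\fa$. It is a hull of $R/\fa$.
\end{definition}

One obtains a henselian hull by henselizing a polynomial ring mapping onto $R$. We call such hulls \emph{standard}. Homomorphisms from smooth algebras lift along henselian surjections \cite[Tags 07M7, 09XI]{St}.

\begin{lemma}\label{hull}
If $S$ is a henselian hull of $R$, then $N_{2n}(S)\cong N_{2n}(R)$, and $\KSp(S)\to\KSp(R)$ is onto.
\end{lemma}

\begin{proof}
The maps $\Sp_{2j}(S)\to\Sp_{2j}(R)$ and $\ESp_{2j}(S)\to\ESp_{2j}(R)$ are onto. Since $J\subset\rad S$, Gaussian elimination gives $\Sp_{2j}(S,J)=\ESp_{2j}(S,J)$. So $S$ and $R$ have the same groups $\Sp_{2j}/\ESp_{2j}$. For the second assertion, lift a Steinberg word and correct it by a product of conjugates of generators with parameters in $J$.
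\end{proof}

\begin{definition}[Spaces of rows and matrices]
Let $\U_q$, $\G_{2j}$ and $\G$ be the motivic localizations of $(\A^q\setminus0,e_1)$, $\Sp_{2j}$ and $\Sp$. They are $\A^1$-invariant Nisnevich sheaves of pointed spaces on smooth $k$-schemes. We extend them to ind-smooth algebras by filtered colimits. Recall that $\U_q\simeq S^{2q-1,q}$.
\end{definition}

\begin{theorem}\label{known}
Let $S$ be ind-smooth, $q\ge3$ and $j\ge2$.
\begin{enumerate}
\item {\rm(\cite{AHW})} We have $\U_q(S)\simeq\Um_q(S[\Delta^\bullet])$ and $\G_{2j}(S)\simeq\Sp_{2j}(S[\Delta^\bullet])$. The first row gives a fibre sequence $\G_{2j-2}\to\G_{2j}\to\U_{2j}$.
\item {\rm(\cite{F1,Sta,Ho})} We have $\pi_0\U_q(S)=\Um_q(S)/\E_q(S)$ and $\pi_0\G_{2j}(S)=\Sp_{2j}(S)/\ESp_{2j}(S)$. If $p\neq2$, then $\pi_1\G(S)=\KSp(S)$.
\item {\rm(\cite{Mo})} The homotopy sheaves of $\U_q$ vanish in degrees $\le q-2$, and the next one is $\mathbf K^{MW}_q$. If $S$ is local, then $\U_q(S)$ is $(q-2)$-connected. Pointed self-maps of $\U_q$ are classified by their degree in $\GW(k)$. Pointed maps $\U_q\to\U_{q'}$ are null for $q'>q$.
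\end{enumerate}
\end{theorem}

Apart from the statement on $\KSp$, this holds in every characteristic. The following is Nisnevich descent, followed by a passage to the colimit.

\begin{lemma}\label{nis}
Let $S$ be ind-smooth, $S'$ a localization of an \'etale $S$-algebra, and $\Sigma\subset S$ a multiplicative set with $S/s\cong S'/s$ for all $s\in\Sigma$. Then
\[
\U_q(S)\simeq\U_q(S')\times_{\U_q(\Sigma^{-1}S')}\U_q(\Sigma^{-1}S).
\]
\end{lemma}

Let $\iota\in H^{2q-1,q}(\U_q)$ be the canonical generator. Let $\rho_q\in H^{2q-1,q}(\GL)$ be the pullback of $c_q$ along $\Sigma\GL\to B\GL$. The class $\rho_q$ is additive on products of matrices, and $\rho_q((g^t)^{-1})=(-1)^q\rho_q(g)$. On $\GL_q$ it is the pullback of $\pm\iota$ under the first row; see \cite{Pu}. We choose the sign of $\iota$ to make this sign $+$.

\begin{lemma}\label{suslin}
For even $q\ge4$ there is a pointed map $\Psi_q:\U_q\to\G_q$ such that the composite $\mu:\U_q\to\G_q\to\U_q$ has degree $\lambda_q\in\GW(k)$ of rank $2(q-1)!$.
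\end{lemma}

\begin{proof}
The quadric $\sum_{i=1}^q x_iy_i=1$ is a model of $\U_q$. By Suslin \cite{Su} it carries an invertible matrix $g$ with first row $(x_1,x_2,x_3^2,\dots,x_q^{q-1})$. So $\rho_q(g)=(q-1)!\,\iota$. The hyperbolic matrix $g\perp(g^t)^{-1}$, normalized at the base point, defines a map $\U_q\to\G_{2q}$ which pulls $\rho_q$ back to $2(q-1)!\,\iota$. By Theorem \ref{known}(1),(3) it lifts successively to $\G_{2q-2},\dots,\G_q$. Finally, $\GW(k)$ acts on motivic cohomology through the rank.
\end{proof}

\section{Rigidity of unimodular rows}

Fix $q\ge3$ and write $\U=\U_q$. A map of spaces is an \emph{$r$-equivalence} if it is bijective on $\pi_i$ for $i\le r$, at every base point. Let $S\langle x_1,\dots,x_l\rangle$ be the localization of $S[x_1,\dots,x_l]$ at $1+(x_1,\dots,x_l)$. The first lemma is a variant of Quillen's patching argument \cite{Q}.

\begin{lemma}\label{tube}
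If $S$ is ind-smooth, then $\U(S)\to\U(S\langle x_1,\dots,x_l\rangle)$ is a $(q-2)$-equivalence.
\end{lemma}

\begin{proof}
By iteration we may take $l=1$. Put $L=S\langle x\rangle$. Fix $r\le q-2$ and a base point in $\Um_q(S)$, and write $h(T)=\pi_r\U(T)$ for ind-smooth $S$-algebras $T$. Let $\alpha\in h(L)$. For $u\in\rad T$, substitution gives $\alpha(u)\in h(T)$. Let $\mathfrak q$ be the set of $a\in L$ such that
\[
\alpha(u+a(u)z)=\alpha(u)\qquad\text{for all $T$ and all }u,z\in\rad T.
\]
It is enough to show $1\in\mathfrak q$, since $T=L$, $u=0$, $z=x$ then gives $\alpha=\alpha(0)$.

Clearly $L\mathfrak q\subset\mathfrak q$. Let $a,a'\in\mathfrak q$ and $w=u+(a(u)+a'(u))z$. Write $a'(w)=a'(u)+(w-u)\gamma$ and put $y=z/(1+z\gamma)$. Then
\[
u+a(u)y=w-a'(w)y,
\]
so $\alpha(u)=\alpha(w)$. Thus $\mathfrak q$ is an ideal.

By Theorem \ref{known}(3), the elements $a\in S[x]$ for which $\alpha$ is trivial over $L_a$ generate the unit ideal of $L$. We show that $a^2\in\mathfrak q$ for each of them. Choose $P\in1+xS[x]$ so that $\alpha$ is defined over $S[x]_P$ and trivial over $S[x]_{Pa}$. Put $u_t=u+a(u)^2zt\in T[t]$. Then
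\[
P(u_t)=P(u)e',\qquad a(u_t)=a(u)e''\qquad\text{with }e',e''\in1+a(u)zT[t].
\]
Let $e=e'e''$. The class $\alpha(u_t)$ is defined over $T[t]_e$ and trivial over $T[t]_{e\,a(u)}$. As $e$ and $a(u)$ are comaximal, Lemma \ref{nis} extends it to a class over $T[t]$. Since $e(0)$ and $e(1)$ are units, homotopy invariance gives $\alpha(u_0)=\alpha(u_1)$.
\end{proof}

\begin{definition}[Interpolation]
A ring $B$ has \emph{interpolation} if, whenever $P_0,P_1\in B[t]$ and $P_0(0)$, $P_1(1)$ are units, there is $y\in B$ for which $P_0(y)P_1(y)$ is a unit.
\end{definition}

This property passes to finite products, and it lifts from $B/J$ to $B$ if $J\subset\rad B$. The next proof uses a relative form of the semilocal simplices of \cite{L1}.

\begin{lemma}\label{inter}
If $B$ is ind-smooth and has interpolation, then $\U(B)$ is $(q-2)$-connected.
\end{lemma}

\begin{proof}
Let $B_j$ be the localization of $B[\Delta^j]$ at the polynomials which are units at all vertices. Evaluation at the vertices is a surjection $B_j\to B^{j+1}$ with kernel in the radical. So $B_j$ has interpolation.

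The simplicial rings $B_\bullet$ and $B^{\bullet+1}$ have $\pi_0=0$ and are therefore contractible. Hence the surjection between them is a trivial Kan fibration. A row over $B_j$ is unimodular exactly when it is so at the vertices. By base change, $\Um_q(B_\bullet)\to\Um_q(B)^{\bullet+1}$ is a trivial fibration, and $\Um_q(B_\bullet)$ is contractible.

Consider the map $|\U(B[\Delta^\bullet])|\to|\U(B_\bullet)|$. By homotopy invariance, both $\U(B)$ and $\Um_q(B[\Delta^\bullet])$ map to its source by weak equivalences, as the two edges of a bisimplicial set. Its restriction to the second edge factors through $\Um_q(B_\bullet)$. Therefore
\begin{equation}\label{null}
\U(B)=\U(B_0)\longrightarrow|\U(B_\bullet)|\quad\text{is null-homotopic.}
\end{equation}

For $r\le q-2$, the two face maps $\pi_r\U(B_1)\to\pi_r\U(B)$ agree. Indeed, let $\alpha$ be a class over $B[t]_P$, where $P(0)$ and $P(1)$ are units. By Lemma \ref{tube}, for $i=0,1$ there is a multiple $P_i$ of $P$, with $P_i(i)$ a unit, such that $\alpha=\alpha(i)$ over $B[t]_{P_i}$. Choosing $y$ by interpolation, we get $\alpha(0)=\alpha(y)=\alpha(1)$.

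We now prove that $\pi_r\U(B)$ is trivial by induction on $r\le q-2$, for all $B$ at once. By induction every $\U(B_j)$ is $(r-1)$-connected. So $\pi_r|\U(B_\bullet)|$ is the coequalizer of the two face maps, which is $\pi_r\U(B)$. By \eqref{null} it is trivial.
\end{proof}

\begin{lemma}\label{hens}
Let $S$ be ind-smooth, $J\subset\rad S$, and $S^h$ the henselization along $J$. Then $\U(S)\to\U(S^h)$ is a $(q-3)$-equivalence.
\end{lemma}

\begin{proof}
Let $f=T^l(T-1)+a_lT^l+\dots+a_0$ with $a_i\in J$ and $l\ge1$. Put
\[
C=S[T]/(f),\qquad I_0=TC,\qquad I_1=(J,T-1)C,\qquad S'=(1+I_1)^{-1}C.
\]
Then $S'$ is a localization of an \'etale $S$-algebra, $S'/JS'=S/J$ and $JS'\subset\rad S'$. By Gabber's criterion \cite[Tag 09XI]{St}, a pair with $J\subset\rad S$ is henselian once every such $f$ has a root in $1+J$. So $S^h$ is a transfinite composite of extensions $S\to S'$, and it suffices to treat one of them.

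\emph{Step 1: the ring $B=(1+I_0)^{-1}S'$ has interpolation.} After scaling, write
\[
P_0=1+\frac{tQ_0(t)}{f_0f_1},\qquad P_1=1+\frac{(1-t)Q_1(t)}{f_0f_1},\qquad Q_i\in C[t],\quad f_i\in1+I_i.
\]
The element $g=f_1T+f_0(1-T)$ lies in both $1+I_0$ and $1+I_1$. For $y=f_1T/g$ we have
\[
P_0(y)=1+\frac{TQ_0(y)}{gf_0},\qquad P_1(y)=1+\frac{(1-T)Q_1(y)}{gf_1}.
\]
These come from units of $(1+I_0)^{-1}C$ and $(1+I_1)^{-1}C$ respectively.

\emph{Step 2: a patching square.} Let $\sigma=\sigma(T)$ with $\sigma(X)\in1+XS[X]$, and let $s=N_{C/S}(\sigma)$. In $C/\sigma$ the element $T$ is a unit, so $T=1$ in $C/(\sigma,J)$. It follows that $C/\sigma=S'/\sigma$, and by Nakayama's lemma $S\to C/\sigma$ is onto. Its kernel is the Fitting ideal of the cyclic module $C/\sigma$, which is $sS$.

Over $S'$ we have $f(X)=(X-T)\tilde f(X)$ with $\tilde f\equiv X^l$ modulo $JS'$. Hence $s=\sigma\cdot\operatorname{Res}(\tilde f,\sigma)$, and the resultant lies in $1+JS'$. Thus $sS'=\sigma S'$ and $S/s\cong S'/s$.

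Put $\Sigma=N_{C/S}(1+I_0)$, so that $\Sigma^{-1}S'=B$. By Lemmas \ref{nis} and \ref{inter},
\begin{equation}\label{prod}
\U(S)\longrightarrow\U(S')\times\U(\Sigma^{-1}S)\quad\text{is a $(q-3)$-equivalence.}
\end{equation}

\emph{Step 3: the second factor is $(q-3)$-connected.} Let $r\le q-3$. Carry out the same construction over $\tilde S=S\langle x_0,\dots,x_l\rangle$, with the ideal $(x_0,\dots,x_l)$ in place of $J$ and $x_i$ in place of $a_i$. The composite $\tilde S\to\tilde S'\to S$ is bijective on $\pi_r\U$ by Lemma \ref{tube}. So $\pi_r\U(\tilde S)\to\pi_r\U(\tilde S')$ is injective, and \eqref{prod} for $\tilde S$ shows that $\pi_r\U(\tilde\Sigma^{-1}\tilde S)$ is trivial.

The map $S\to\Sigma^{-1}S$ factors through $\tilde\Sigma^{-1}\tilde S$ by $x_i\mapsto a_i$. It is therefore trivial on $\pi_r\U$. By \eqref{prod} it is also surjective on $\pi_r\U$.
\end{proof}

\begin{corollary}\label{congr}
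Let $(S,J)$ be a henselian pair with $S$ ind-smooth, and let $B$ be smooth. Two homomorphisms $\varphi,\psi:B\to S$ which agree modulo $J$ induce pointed homotopic maps on the $(q-3)$-truncations of $\U$.
\end{corollary}

\begin{proof}
Replacing $\Spec B$ by a vector bundle over it, and using the zero section, we may assume that $\Omega_{B/k}$ is free. Let $K$ be the kernel of $1\otimes\varphi:S\otimes B\to S$. Lifts of a basis of $K/K^2$ are \'etale coordinates along this section. So the henselization $H$ of $S\otimes B$ along $K$ is that of some $S\langle x_1,\dots,x_l\rangle$ along $(x_1,\dots,x_l)$. By Lemmas \ref{tube} and \ref{hens}, $\U(S)\to\U(H)$ is a $(q-3)$-equivalence. Both $1\otimes\varphi$ and $1\otimes\psi$ send $K$ into $J$, so both extend to retractions of $S\to H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iR}]
By Lemma \ref{hens} we may assume that $S$ is henselian along the kernel $J$.

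A class over $S'$ comes from a smooth algebra $B\to S'$, and this homomorphism lifts to $S$. This proves surjectivity on $\pi_0$. For $r\ge1$ and a given base point $v\in\Um_q(S)$, we obtain a lift based at some $v'\equiv v$ modulo $J$. Choose $w$ with $v'w^t=1$ and translate the lift by $1+w^t(v-v')\in\GL_q(S,J)$. The result is a lift based at $v$.

Now take a class, or for $r=0$ two classes, coming from $\varphi:B\to S$ with $B$ smooth. Suppose that it becomes trivial, or that they become equal, over $S'$. This already happens over a smooth $B'$ through which $B\to S'$ factors. A lift $B'\to S$ gives $\psi:B\to S$, congruent to $\varphi$, under which the same holds. Corollary \ref{congr} gives injectivity.
\end{proof}

From now on let $q\ge6$. For a hull $S$ of $R$ and an ideal $\fa\subset R$, put
\[
F(S,\fa)=\fib\bigl(\U(S)\to\U(S_\fa)\bigr),\qquad\Pi_r(R,\fa)=\pi_rF(S,\fa)\quad(r\le2),
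\]
and $\Pi_r(R)=\Pi_r(R,R)=\pi_r\U(S)$. Given two hulls $S_1,S_2$, a hull of $S_1\times_RS_2$ is a hull of $R$ mapping onto both. So by Theorem \ref{iR}, $\Pi_r(R,\fa)$ is independent of $S$, compatibly with self-maps of $\U$. It is unchanged when $R$ is replaced by $R_{\rm red}$. Homomorphisms lift to standard hulls, so $\Pi_r(R)$ is a functor of $R$ by Corollary \ref{congr}.

For $R$ affine and $V$ smooth and open in $(\Spec R)_{\rm red}$, put
\[
F^V=\varinjlim_{W\in\Phi}\fib\bigl(\U(V)\to\U(V\setminus W)\bigr).
\]
The following is a higher analogue of van der Kallen's excision theorem \cite{vdK}.

\begin{proposition}\label{exc}
Let $R$ be affine with henselian hull $S$, and let $\fb$ be an ideal such that $V=X_\fb$ is smooth. Then restriction $F(S,\fb)\to F^V$ is a $2$-equivalence.
\end{proposition}

\begin{proof}
We may assume $R$ reduced. The sets $Z(s)$ with $s\in1+\fb$ are cofinal in $\Phi$. Fix such an $s$, and let $\Sigma\subset S$ consist of all lifts of powers of $s$. Let $R'=(1+sR)^{-1}R$, which is ind-smooth, and let $S'$ be the localization of $S$ at the lifts of $1+sR$. For $\sigma\in\Sigma$ these lifts are units modulo $\sigma$, so $S/\sigma=S'/\sigma$. By Lemma \ref{nis}, Zariski excision on $V$ and a colimit over $s$, it suffices to show that
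\[
\fib\bigl(\U(S')\to\U(\Sigma^{-1}S')\bigr)\longrightarrow\fib\bigl(\U(R')\to\U(R'_s)\bigr)
\]
is a $2$-equivalence. Now $S'$ is a hull of $R'$, and $q-3\ge3$. So Theorem \ref{iR} finishes the proof once we know that $\Sigma^{-1}S'$ is a hull of $R'_s$.

Let $\tau\in S$ become a unit in $R'_s$, and let $\mathfrak p$ be a prime of $S$ containing $\tau$. Then $s^lu=0$ in $R/\mathfrak pR$ for some $l$ and some $u\in1+sR$. This ring is the quotient of the domain $S/\mathfrak p$ by a henselian ideal, so it has no nontrivial idempotents. As $s^l$ and $u$ are comaximal, one of them vanishes in it. Thus $\mathfrak p$ contains a lift of $s^l$ or of $u$, and does not survive in $\Sigma^{-1}S'$. Hence $\tau$ is a unit there, as required.
\end{proof}

If in addition $\fb\subset\fa$, write $\bar\Pi_r=\Pi_r(R/\fb,\fa/\fb)$. The fibre sequence
\begin{equation}\label{fibseq}
F(S,\fb)\longrightarrow F(S,\fa)\longrightarrow F(S_\fb,\fa/\fb)
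\end{equation}
then gives an exact sequence
\begin{equation}\label{les}
\pi_2F^V\to\Pi_2(R,\fa)\to\bar\Pi_2\to\pi_1F^V\to\Pi_1(R,\fa)\to\bar\Pi_1\to\pi_0F^V.
\end{equation}

\section{Divisibility}

In this section and the next, $k$ has finite cohomological dimension $c$, we have $(\delta+1)!\in k^*$, and $R$ is an affine algebra of dimension at most $d$. The integer $q\ge6$ is even, and $\mu$ is the map of Lemma \ref{suslin}. Since $k$ is not formally real, $\lambda_q-2(q-1)!$ is nilpotent in $\GW(k)$.

Let $\mathbf 1$ be the motivic sphere spectrum, with effective covers $f_t\mathbf 1$ and slices $s_t\mathbf 1$. We need the following results.

\begin{theorem}\label{stable}\leavevmode
\begin{enumerate}
\item {\rm(\cite{Mo}; \cite[Theorem 1]{ABH} and its form in positive characteristic)} The map from $\U_q$ to its $S^1$-stabilization is bijective on homotopy sheaves in degrees $\le2q-4$, and onto in degree $2q-3$. After inverting $p$ the same holds for the $\PP^1$-stabilization.
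\item {\rm(\cite[Theorem 2.12]{RSO})} After inverting $p$, we have $s_0\mathbf 1=H\Z$ and $s_1\mathbf 1=\Sigma^{1,1}H\Z/2$. For $t\ge1$, $s_t\mathbf 1$ is a finite sum of spectra $\Sigma^{a,t}HC$ with $a\ge t$ and $C$ finite cyclic.
\item {\rm(\cite[Theorem 4 and \S7]{L2})} Given $t,r,d$, the map $f_{t'}\mathbf 1[1/p]\to f_t\mathbf 1[1/p]$ is, for large $t'$, zero on the $r$-th homotopy sheaf over smooth schemes of dimension $\le d$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{smooth}
Let $V\subset(\Spec R)_{\rm red}$ be smooth and open, and put $e=\dim V+c$.
\begin{enumerate}
\item If $e\le q$, then $\mu$ is bijective on $\pi_0F^V$ and $\pi_1F^V$, and surjective on $\pi_2F^V$.
\item If $e\le q+1$ and $r\le1$, then $\iota$ induces $\pi_rF^V[1/p]\cong H_\Phi^{2q-1-r,q}(V,\Z)[1/p]$.
\item If $e\le q+2$ and $q\ge8$, then $\pi_1F^V[1/p]\cong\pi_\Phi^{2q-2,q}(V)[1/p]$, and the following sequence is exact after inverting $p$:
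\begin{equation}\label{two}
\begin{split}
H_\Phi^{2q-3,q}(V,\Z)\to{}& H_\Phi^{2q-1,q+1}(V,\Z/2)\to\pi_\Phi^{2q-2,q}(V)\\
&\to H_\Phi^{2q-2,q}(V,\Z)\to H_\Phi^{2q,q+1}(V,\Z/2).
\end{split}
\end{equation}
\end{enumerate}
In {\rm(2)} and {\rm(3)} the groups $\pi_rF^V$ are $\GW(k)$-modules on which $\mu$ acts as $\lambda_q$.
\end{lemma}

\begin{proof}
Write $V=X_\fb$. It suffices to work with one support $W=Z(s)$, where $s\in1+\fb$. By excision we may invert $1-s$, so that $V$ and $V\setminus W$ are affine. Put $Y=V/(V\setminus W)$.

Cohomology of $Y$ with coefficients in a strictly $\A^1$-invariant sheaf vanishes above degree $\dim V$. Suppose $\dim V+r\le2q-4$, which holds for all the groups $\pi_rF^V$ in the statement. By Theorem \ref{stable}(1), $[\Sigma^rY,\U_q]$ is then a group of $S^1$-stable maps. So it is a $\GW(k)$-module on which $\mu$ acts as $\lambda_q$. After inverting $p$ it equals $\pi^{2q-1-r,q}(Y)$.

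Let $l$ be prime to $p$. Affine open subsets of $V$ have \'etale cohomological dimension $\le e$. By the Beilinson--Lichtenbaum theorem \cite{Vo}, their motivic and \'etale cohomology with coefficients in $\Z/l(j)$ agree for $j\ge e$. Hence
\begin{equation}\label{van}
H^{i,j}(Y,\Z/l)=0\qquad\text{for }j\ge e,\ i\ge e+2.
\end{equation}
Suppose $t\ge1$, $q+t\ge e$ and $i\ge q+2$, and invert $p$. By \eqref{van} and Theorem \ref{stable}(2), $(s_{t'}\mathbf 1)^{i,q}(Y)=0$ for all $t'\ge t$. So $(f_{t'}\mathbf 1)^{i,q}(Y)\to(f_t\mathbf 1)^{i,q}(Y)$ is onto. This map is zero for large $t'$: only $\dim V+1$ homotopy sheaves contribute to these groups, and we apply Theorem \ref{stable}(3) to them $\dim V+1$ times in succession. Thus $(f_t\mathbf 1)^{i,q}(Y)=0$. Taking $t=1$ gives (2), and $t=2$ gives (3).

For (1), suppose first that $q\le\delta+2$, so that $l=2(q-1)!$ is prime to $p$. For $r\le2$ we have $2q-1-r\ge q+3$. The case $t=1$ identifies $[\Sigma^rY,\U_q][1/p]$ with $H^{2q-1-r,q}(Y,\Z)[1/p]$, on which $l$ is bijective by \eqref{van}. Hence $l$, and therefore $\lambda_q$, is bijective on $[\Sigma^rY,\U_q]$.

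If $q\ge\delta+3$, the groups with $r\le2$ vanish by connectivity, unless $r=2$, $c=0$ and $q=\dim V+3$. In that case $k$ is algebraically closed, and the group is $H^{q-3}_W(V,\mathbf K^{MW}_q)$. This is a quotient of a sum of copies of $K_3^{MW}(k)=K_3^M(k)$, so it is divisible.
\end{proof}

\begin{proposition}\label{div}
If $\dim X_\fa+c\le q$, then $\mu$ is bijective on $\Pi_1(R,\fa)$ and surjective on $\Pi_2(R,\fa)$.
\end{proposition}

\begin{proof}
If $X_\fa$ is empty, then $S_\fa=S$ and the groups are trivial. Otherwise choose $\fb\subset\fa$ such that $V=X_\fb$ is smooth and dense in $X_\fa$. By induction on $\dim X_\fa$, the map $\mu$ is bijective on $\bar\Pi_1$ and surjective on $\bar\Pi_2$. Now apply Lemma \ref{smooth}(1) and the four lemmas to \eqref{les}. At the last term the diagram chase uses only that $\mu$ has trivial kernel.
\end{proof}

One dimension higher, the failure of divisibility can be read off from any dense smooth open subset.

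\begin{proposition}\label{modM}
Let $q=m$ and $\delta=m+1$, and let $V$ be smooth, open and dense in $X_\fa$. There is a homomorphism $\chi$ and an exact sequence
\[
\Pi_1(R,\fa)\xrightarrow{\,\mu\,}\Pi_1(R,\fa)\xrightarrow{\,\chi\,}H^{2m-2,m}_\Phi(V,\Z/M)\longrightarrow\Pi_0(R,\fa).
\]
\end{proposition}

\begin{proof}
Choose $\fb\subset\fa$ with $V=X_\fb$, and write \eqref{fibseq} as $F_0\to F\to\bar F$. Let $F'$ be the fibre product of $F\to\bar F$ and $\mu:\bar F\to\bar F$. The self-map $\mu$ of $F$ factors as $F\to F'\to F$.

By Proposition \ref{div}, $\mu$ is bijective on $\pi_1\bar F$ and onto on $\pi_2\bar F$. So $\pi_1F'\to\pi_1F$ is bijective. The map $F\to F'$ is a map over $\bar F$ which induces $\mu:F_0\to F_0$ on fibres. Its fibre is therefore $L_0=\fib(\mu:F_0\to F_0)$. We obtain an exact sequence
\[
\pi_1F\xrightarrow{\,\mu\,}\pi_1F\cong\pi_1F'\longrightarrow\pi_0L_0\longrightarrow\pi_0F.
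\]
By Proposition \ref{exc}, $\pi_0L_0=\pi_0L^V$, where $L^V=\fib(\mu:F^V\to F^V)$.

The spaces $F'$ and $L^V$, and the map $\pi_1F'\to\pi_0L^V$, can be formed naturally for any pointed motivic space with a self-map. Apply this to $\iota:\U_m\to\mathcal K=K(\Z(m),2m-1)$, together with a homotopy $\iota\mu\simeq M\iota$. For $\mathcal K$ we have $\pi_0L^V=H_\Phi^{2m-2,m}(V,\Z/M)$. For $\U_m$, the set $\pi_0L^V$ lies in the $S^1$-stable range. It is a group, an extension of the $\lambda_m$-torsion of $\pi_0F^V$ by $\pi_1F^V/\lambda_m$. These two groups are killed by a power of $M$, which is prime to $p$. So by Lemma \ref{smooth}(2), $\iota$ is bijective on $\pi_0L^V$.

This defines $\chi$ and proves exactness. For $\mathcal K$ all the maps involved are infinite loop maps. By naturality $\chi$ is therefore a homomorphism.
\end{proof}

\section{Main results}

In this section $\Pi_r$ and $F^V$ are formed with $q=m=2n+2$.

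\begin{lemma}\label{seq}
If $\delta\le2n+4$, there is an exact sequence
\[
\KSp(A,I)\xrightarrow{\,\beta\,}\Pi_1(D,\fd)\longrightarrow N_{2n}(A,I)\longrightarrow1,
\]
and the image of $\beta$ contains the image of $\mu$.
\end{lemma}

\begin{proof}
Let $S$ be any hull of $R$. For even $q>m$ we have $q\ge\delta$. By Proposition \ref{div}, $\mu$ is bijective on $\pi_1\U_q(S)$ and onto on $\pi_2\U_q(S)$. Since $\mu$ factors through $\G_q$, the fibre sequence of Theorem \ref{known}(1) shows that $\pi_0\G_{q-2}(S)\to\pi_0\G_q(S)$ is injective and that
\[
\pi_1\G_q(S)=\pi_1\G_{q-2}(S)\oplus\Psi_q\,\pi_1\U_q(S).
\]
Therefore
\begin{equation}\label{split}
\KSp(S)=\pi_1\G_m(S)\oplus\bigoplus_{q>m}\Psi_q\,\pi_1\U_q(S).
\end{equation}
Let $\beta_S$ be the projection to the first summand, followed by $\pi_1\G_m(S)\to\pi_1\U_m(S)$. It is natural in $S$, and its image contains that of $\mu$. Its cokernel is the kernel of $\pi_0\G_{2n}(S)\to\pi_0\G_m(S)$, which is $N_{2n}(S)$ by the injectivity just proved.

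Now let $S$ be standard, with kernel $J$. We claim that $\beta_S$ factors through the quotient $\KSp(R)$. An element $\xi$ of the kernel of $\KSp(S)\to\KSp(R)$ is a product of conjugates of Steinberg generators with parameters in $J$. It therefore lifts to an element of $\KSp(S\times_RS)$ with projections $0$ and $\xi$. By Lemma \ref{hull} this lifts to a henselian hull $S''$ of $S\times_RS$, which is also a hull of $R$. The two maps $S''\to S$ agree modulo $J$, so Corollary \ref{congr} gives $\beta_S(\xi)=\beta_S(0)$.

By Lemma \ref{hull} we now have an exact sequence
\[
\KSp(R)\to\Pi_1(R)\to N_{2n}(R)\to1,
\]
natural in $R$. Apply it to the split surjection $D\to A$ and take kernels. The splitting keeps the sequence exact. It also makes $\Pi_2(D)\to\Pi_2(A)$ onto, so the middle kernel is $\Pi_1(D,\fd)$. We conclude by \eqref{double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iA}]
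Part (1) follows from Lemma \ref{seq} and Proposition \ref{div}.

For (2), apply Proposition \ref{modM} to $(D,\fd)$ and put $b=\chi\beta$. By Lemma \ref{seq}, $N_{2n}(A,I)\cong\im\chi/\im b$. With $S$ a standard hull of $D$, let $\varepsilon$ be the composite
\[
H^{2m-2,m}_\Phi(V,\Z/M)\to\Pi_0(D,\fd)\to\Um_m(S)/\E_m(S)\to\Um_m(D)/\E_m(D).
\]
The second arrow has trivial kernel, because $\Pi_1(D)\to\Pi_1(A)$ is onto. So has the third, because a row congruent to $e_1$ modulo $\rad S$ has a unit entry. Hence $\ker\varepsilon=\im\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iB}]
Put $V=X_I$ and $\lambda=\lambda_m$. By Proposition \ref{exc}, $\Pi_1(D,\fd)=\pi_1F^V$. So by Lemma \ref{seq}, $N_{2n}(A,I)$ is the cokernel of $\KSp(A,I)\to\pi_1F^V/\lambda$. As $\lambda$ divides a power of $M$, inverting $p$ does not change quotients by $\lambda$. The two exact sequences now follow from Lemma \ref{smooth}(2),(3).

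Let $A$ be nonsingular and $\delta=2n+3$. We may assume that $A$ is a domain and $I\ne0$. Then $A$ is its own hull, and Lemma \ref{smooth}(2) gives
\[
\Pi_1(A)/\mu=H^{2m-2,m}(A,\Z)/M=\CH^m(A,2)/M.
\]
The sequence \eqref{les} for $I\subset A$ contains
\[
\Pi_2(A/I)\longrightarrow\pi_1F^V\xrightarrow{\,j\,}\Pi_1(A)\longrightarrow\Pi_1(A/I).
\]
By Proposition \ref{div}, $\mu$ is onto on the first group and injective on the last. Suppose $j(x)=\mu z$. Then $z=j(x')$ for some $x'$. The difference $x-\mu x'$ comes from $\Pi_2(A/I)$, so it lies in the image of $\mu$. Thus $j$ is injective modulo $\mu$.

The map $j$ is induced by the second projection $D\to A$. By naturality it remains to see that $\iota\beta_A=c_m$ on $\KSp(A)$. The Chern class is induced by $\rho_m$, so the two maps agree on the first summand of \eqref{split}. Both vanish on the other summands, since $\tilde H^{2m-1,m}(\U_q)=0$ for $q>m$.
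\end{proof}

\begin{proof}[Proof of Corollary \ref{iC}]
By Theorem \ref{iB}, every $N_{2n}(A,I)$ is a subquotient of $\CH^m(A,2)/M$, which embeds in $H^{2m-2,m}(A,\Z/M)$. If $A=B[t]$, the latter group vanishes by homotopy invariance and \eqref{van}. This proves (1).

If $k$ is finite, then $m=d$. Kerz and Saito \cite[\S9]{KS} prove that $H^{i,d}(X,\Z/M)$ is finite for smooth $X$ of dimension $d$, and that it agrees with \'etale cohomology if $X$ is also projective. By the Gysin sequence, the agreement persists for the complement of a smooth divisor. As $\Spec A$ is affine, its \'etale cohomology vanishes in degree $2d-2>d+1$.
\end{proof}

The hypothesis $(\delta+1)!\in k^*$ is there because Lemma \ref{smooth} rests on results valid away from $p$. The recent work \cite{BH} at the characteristic suggests the first part of the following question.

\begin{question}
Does Theorem \ref{iB} hold without the hypothesis $(\delta+1)!\in k^*$? Is there an analogue of Theorem \ref{iA}{\rm(2)} for singular algebras with $\delta=2n+4$?
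\end{question}

\section{An example}

Let $k=\mathbb C$ and $n\ge2$. Let $L$ be a multiple of $M$, put $e=(2n)!\,L$, and set
\[
f=x_1^e+tx_2^e,\qquad g=\sum_{i=1}^{2n}t^{i-1}y_i^e,\qquad A=\mathbb C[t,x_1,x_2,y_1,\dots,y_{2n},1/fg].
\]
Then $A$ is nonsingular of dimension $2n+3$. The use of hypersurfaces whose points have divisible degrees, together with a cover by two open sets, comes from Mohan Kumar \cite{MK}.

\begin{proposition}
If $L$ is sufficiently divisible, then $N_{2n}(A)$ contains an element whose order is a multiple of $(2n+1)!$, and $\Sp_{2n}(A)/\ESp_{2n}(A)$ is not abelian.
\end{proposition}

\begin{proof}
The rows $x$ and $y$ are unimodular. Let $\omega=x^*\iota\cup y^*\iota\in\CH^m(A,2)$. Suppose that
\[
a\omega=c_m(\xi)+M\zeta\qquad\text{with }a\in\Z,\ \xi\in\mathrm K_2(A),\ \zeta\in\CH^m(A,2).
\]
We claim that $(m-1)!$ divides $a$. By Theorem \ref{iB} this gives the first assertion.

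We work over $K=\mathbb C(t)$. Let $P_1=\PP^2$ and $P_2=\PP^{2n}$ be the closures of the affine spaces with coordinates $x$ and $y$. Let $Z_1$ and $Z_2$ be the zero sets of $f$ and $g$ in the hyperplanes at infinity. Consider a closed point of $Z_1$ or $Z_2$, and a place of its residue field over $t=0$, with ramification index $\nu$. Two nonzero terms of the equation must have the same valuation. So $e$ divides $i\nu$ for some $0<i<2n$, and $L$ divides $\nu$. Hence the degree of the point is divisible by $L$. Put $O_i=P_i\setminus Z_i$ and $O=O_1\times O_2$. Then the degree gives a homomorphism $\CH^m(O)\to\Z/L$.

The scheme $O_1$ is the union of $\A^2$ and $\{f\ne0\}\subset P_1$, and similarly for $O_2$. Call the two intersections $X_1$ and $X_2$, so that $X=X_1\times X_2$ is the generic fibre of $\Spec A$ over the $t$-line. The two Mayer--Vietoris boundary maps give a map $\theta:O_+\to\Sigma^2X_+$. Comparing with the cover of a projective space by the affine space and the complement of the origin, we see that $\theta^*\omega$ is the class of the origin, up to sign. The hyperplane classes $h_1,h_2$ annihilate the image of $\theta^*$, because $h_i$ vanishes on $X_i$.

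View $\xi$ as a map $\Sigma^2X_+\to B\GL$. Then $\xi\theta$ is a class of rank zero in $\mathrm K_0(O)$, with Chern classes $\theta^*c_r(\xi)$. Extend it to $\eta\in\mathrm K_0(P_1\times P_2)$. For $0<r<m$, each coefficient of $c_r(\eta)$ is the degree of its product with a nonconstant monomial in $h_1,h_2$. So these coefficients are divisible by $L$. Also $\deg c_m(\eta)\equiv\pm a\pmod M$. By Riemann--Roch, the Euler characteristic of $\eta$ is
\[
\pm\frac{\deg c_m(\eta)}{(m-1)!}+Q,
\]
where $Q$ is a polynomial in the coefficients of $c_1(\eta),\dots,c_{m-1}(\eta)$. This polynomial has rational coefficients and no constant term, and it depends only on $n$. If $L$ clears its denominators, then $Q$ is an integer, and the claim follows.

For the second assertion, take the commutator of $\U_2\simeq\G_2\to\G_{2n}$ and $\Psi_{2n}$. It is a map
\[
\gamma:\U_2\wedge\U_{2n}=S^{2m-2,m}\longrightarrow\G_{2n}.
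\]
It becomes null in $\G_m$, where the two maps can be moved into commuting blocks. So $\gamma$ is the boundary of some $a\in[S^{2m-1,m},\U_m]=\Z$. The pullback of $\gamma$ along $(x,y)$ is a commutator in $\Sp_{2n}(A)/\ESp_{2n}(A)$. It is the element of $N_{2n}(A)$ represented by $\pm a\omega$. It therefore suffices to show that $(2n+1)!$ does not divide $a$.

We take complex points. Put $\kappa_j=(2j-1)!$ for odd $j$ and $\kappa_j=2(2j-1)!$ for even $j$. The group $\pi_{4n+2}Sp(n)$ is cyclic of order $\kappa_{n+1}$, and a generator of $\pi_{4n-1}Sp(n)$ has degree $\kappa_n$ on $S^{4n-1}$. By Bott \cite{Bo}, the Samelson product of generators of $\pi_3Sp(n)$ and $\pi_{4n-1}Sp(n)$ has order $\kappa_{n+1}/\kappa_n$. So the realization of $\gamma$ has order $\kappa_{n+1}/(2(2n-1)!)\ge n(2n+1)$. If $(2n+1)!$ divided $a$, this order would be at most $2$.
\end{proof}

By Theorem \ref{iA}, $N_{2n}(A,I)$ is killed by $2(2n+1)!$ for every complex affine algebra of dimension $2n+3$. So this bound is sharp up to a factor $2$. In smaller dimensions $\Sp_{2n}(A)/\ESp_{2n}(A)$ embeds in the abelian group $\mathrm K_1\Sp(A)$. Hence the dimension of the example is the least possible.

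\end{document}
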